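\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage[bookmarks,bookmarksnumbered]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Weak containment rigidity]{Weak containment rigidity beyond distal actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a weakly compact action which is weakly contained in a strongly ergodic action is a factor of it. This extends a theorem of Ioana and Tucker-Drob from distal actions to a class that is closed under orbit equivalence and includes weakly mixing actions.

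For an arbitrary action $X$ weakly contained in an action with spectral gap, we find a common factor $Z$ such that $X\times_ZX$ has spectral gap. For free groups, we determine exactly which actions are factors of all the actions with spectral gap that weakly contain them.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\curvearrowright^{\alpha}(X,\mu)$ and $\Gamma\curvearrowright^{\beta}(Y,\nu)$ be probability measure preserving (p.m.p.) actions of a countable group on standard probability spaces. Following A. Kechris \cite{Ke10}, one writes $\alpha\prec\beta$, and calls $\alpha$ {\it weakly contained} in $\beta$, if for all measurable $A_1,\dots,A_k\subseteq X$, finite $S\subseteq\Gamma$ and $\varepsilon>0$ there are measurable $B_1,\dots,B_k\subseteq Y$ with
$$|\mu(\gamma A_i\cap A_j)-\nu(\gamma B_i\cap B_j)|<\varepsilon\qquad(\gamma\in S,\ 1\leq i,j\leq k).$$
Two actions are {\it weakly equivalent} when each weakly contains the other.

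Every {\it factor} of $\beta$, i.e.\ every image of $\beta$ under an equivariant measure preserving map, is weakly contained in $\beta$. A. Ioana and R. Tucker-Drob \cite[Theorem 1.1]{ITD16} proved the converse when $\alpha$ is distal and $\beta$ is strongly ergodic. The aim of this paper is to find out how far the distality assumption can be relaxed. Our first result replaces it by weak compactness, in the sense of N. Ozawa and S. Popa \cite{OP10}.

\begin{theorem}\label{main}
Let $\alpha$ be a weakly compact p.m.p.\ action and $\beta$ a strongly ergodic p.m.p.\ action of a countable group $\Gamma$.

If $\alpha\prec\beta$, then $\alpha$ is a factor of $\beta$. This applies in particular to every action $\alpha$ that is orbit equivalent to a compact action.
\end{theorem}

When $\beta$ has spectral gap, we need no assumption on $\alpha$. For a factor $Z$ of $X$, we denote by $X\times_ZX$ the relatively independent self-joining over $Z$.

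\begin{theorem}\label{common}
Let $\Gamma\curvearrowright^{\alpha}(X,\mu)$ be any p.m.p.\ action of a countable group, and let $\beta$ be a p.m.p.\ action of $\Gamma$ with spectral gap.

If $\alpha\prec\beta$, then $\alpha$ has a factor $Z$ such that $Z$ is also a factor of $\beta$ and $\Gamma\curvearrowright X\times_ZX$ has spectral gap.
\end{theorem}

By the Furstenberg-Zimmer theorem, an ergodic action on $X$ is distal if and only if there is no proper factor $Z$ for which $X\times_ZX$ is ergodic (see \cite{Gl03}). We call the action {\it approximately distal} if there is no proper factor $Z$ for which $X\times_ZX$ has spectral gap. For free groups this condition is exactly what rigidity requires.

\begin{theorem}\label{free}
Let $2\leq n\leq\infty$ and let $\alpha$ be a p.m.p.\ action of $\mathbb F_n$ with spectral gap. The following are equivalent:
\begin{enumerate}
\item $\alpha$ is a factor of every p.m.p.\ action with spectral gap that weakly contains $\alpha$.
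\item $\alpha$ is approximately distal.
\end{enumerate}
\end{theorem}

We first discuss earlier work and the proofs, and then give the remaining definitions.

Rigidity for weak containment was discovered by M. Ab\'ert and G. Elek \cite{AE12}, who treated finite and profinite actions. After \cite{ITD16}, T. Ibarluc\'ia and T. Tsankov \cite{IT21} gave a model-theoretic proof of the distal case, together with a relative version. They also showed that strongly ergodic distal actions are coalescent, have compact automorphism groups, and are isomorphic as soon as they are weakly equivalent. See \cite[Section 6]{BK20} for a survey. None of these results says anything about a weakly mixing $\alpha$, whose maximal distal factor is trivial. In view of the anti-rigidity theorems of \cite{AW13,TD15}, it was suggested in \cite{ITD16} that the distal theorem is likely to be optimal.

Distal actions are weakly compact, by a result of I. Chifan and J. Peterson (see \cite[Section 2]{CF26}); our argument also covers them directly. Moreover, weak compactness is preserved by orbit equivalence \cite[Proposition 3.4]{OP10}. K. Wr\'obel \cite[Theorem 1.1]{Wr26} recently proved that every free ergodic action of $\mathbb F_n$ has the same orbits as a free action in which every non-trivial element is weakly mixing. Applied to a free compact action with spectral gap, this gives strongly ergodic, weakly compact, weakly mixing actions. Theorem \ref{main} applies to all of them.

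The proof in \cite{ITD16} measures the distance between two almost equivariant maps $Y\to X$ with an invariant metric on the fibers of a compact extension. We have no such metric. Instead, we pass to a limit joining $W$ of $X$ and $Y$, and observe that the infinite relative power of $W$ over $Y$ is weakly contained in $\beta$. This power is therefore strongly ergodic, and a central limit argument shows that a weakly compact $X$ must then be measurable over $Y$. The use of exchangeable joinings is related in spirit to the stability-theoretic proof in \cite{IT21}. The central limit argument is of the kind used for generalized Bernoulli shifts in \cite{KT08}, combined with the Powers-St{\o}rmer inequality as in \cite{Be90}. For Theorem \ref{free}, we single out a canonical coalescent factor $Z$ of $X$ and perturb the extension $X\to Z$ in two incompatible ways, keeping control of a spectral radius.

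An action is {\it strongly ergodic} if $\nu(A_n)(1-\nu(A_n))\to0$ whenever $\nu(\gamma A_n\triangle A_n)\to0$ for all $\gamma$. It has {\it spectral gap} if the space $L^2_0$ of mean zero functions has no almost invariant unit vectors. We write $\gamma f=f\circ\gamma^{-1}$.

An extension $X_1\to X_0$ is {\it weakly compact} if there are non-negative functions $p_n\in L^1(X_1\times_{X_0}X_1)$ such that
\begin{itemize}
\item[(a)] the conditional expectation of $p_n$ on each of the two coordinates is $1$;
\item[(b)] $\|\gamma p_n-p_n\|_1\to0$ for all $\gamma\in\Gamma$;
\item[(c)] $\int|f(x)-f(x')|\,p_n(x,x')\to0$ for all $f\in L^\infty(X_1)$.
\end{itemize}
The action on $X_1$ is {\it weakly compact} if this holds with $X_0$ a point. This is the $L^1$ form of \cite[Definition 3.1]{OP10}; for the relative notion see \cite{CF26}. A compact extension $X_0\times K/L\to X_0$ is weakly compact: let $p_n$ be the normalized indicator function of $\{d(kL,k'L)<1/n\}$, where $d$ is a compatible $K$-invariant metric.

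Measure preserving maps $\theta_n:Y\to X$ are {\it asymptotically equivariant} if $\|(\gamma f)\circ\theta_n-\gamma(f\circ\theta_n)\|_2\to0$ for all $f\in L^2(X)$ and $\gamma\in\Gamma$. Such a sequence exists if and only if $\alpha\prec\beta$ \cite[Lemma 2.2]{ITD16}. We say that it {\it converges} if $f\circ\theta_n$ converges in norm for every $f\in L^2(X)$. The limit is then given by a factor map.

The argument of \cite{ITD16} produces its factor map as the limit of a subsequence. For every group, we can characterize the actions for which this is possible. Consider the condition
\begin{itemize}
\item[($*$)] every strongly ergodic self-joining of $\alpha$ on $X^{\mathbb N}$ that is invariant under permutations of the coordinates is concentrated on the diagonal.
\end{itemize}

\begin{theorem}\label{converge}
Let $\Gamma\curvearrowright^\alpha(X,\mu)$ be a p.m.p.\ action of a countable group.
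\begin{enumerate}
\item Condition $(*)$ holds if and only if, for every strongly ergodic $\Gamma\curvearrowright(Y,\nu)$, every asymptotically equivariant sequence $\theta_n:Y\to X$ has a convergent subsequence. Weakly compact actions and distal actions satisfy $(*)$.
\item The action $\alpha$ is approximately distal if and only if the same conclusion holds for every $\Gamma\curvearrowright(Y,\nu)$ with spectral gap.
\end{enumerate}
\end{theorem}

This yields the following extension of \cite[Corollary 1.3]{ITD16} and \cite[Theorem 1.1]{IT21}. An action is {\it coalescent} if every factor map onto itself is an isomorphism.

\begin{corollary}\label{invariant}
Every strongly ergodic action has a largest factor satisfying $(*)$. This factor is coalescent, its automorphism group is compact, and its isomorphism class is an invariant of weak equivalence.

In particular, weakly equivalent actions that are strongly ergodic and weakly compact are isomorphic. Thus weak equivalence coincides with isomorphism on the orbit equivalence class of a strongly ergodic compact action.
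\end{corollary}

Finally, we show that $(*)$ is strictly weaker than weak compactness, and that Theorem \ref{free} does not hold for all groups.

\begin{proposition}\label{examples}
\begin{enumerate}
\item The group $\mathbb F_4$ has an action with spectral gap which satisfies $(*)$, and so is approximately distal, but is not weakly compact.
\item There are a countable group $\Gamma$ and a non-trivial action $\Gamma\curvearrowright^\alpha X$ such that $X\times X$ has spectral gap, and yet $\alpha$ is a factor of every ergodic action that weakly contains it.
\end{enumerate}
\end{proposition}

{\it Remark.} Theorem \ref{free} concerns actions $\beta$ with spectral gap. When $\beta$ is only strongly ergodic, we characterize the convergence property in Theorem \ref{converge}(1), but not the bare property of being a factor. We do not know whether these two properties agree for free groups.

\section{Proofs}

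We often denote an action by its underlying space, and identify factors with invariant $\sigma$-algebras modulo null sets. The conditional expectation on a factor $Z$ is $E_Z$. For an extension $W\to Y$, we let $W_Y^\infty$ be the relatively independent joining of countably many copies of $W$ over $Y$.

Two standard facts will be used. First, an action weakly contained in a strongly ergodic action is strongly ergodic \cite[Lemma 5.1]{AE12}. Second, in a strongly ergodic action, uniformly bounded almost invariant functions are asymptotically constant. By truncation, the second fact implies the following.
\begin{equation}\label{L4}
\begin{gathered}
\text{If $F_n$ are real, $\textstyle\int F_n=0$, $\sup_n\|F_n\|_4<\infty$}\\
\text{and $\|\gamma F_n-F_n\|_2\to0$ for all $\gamma$, then $\|F_n\|_2\to0$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{joining}
Let $\theta_n:Y\to X$ be asymptotically equivariant. After passing to a subsequence, there is a joining $W$ of $Y$ and $X$ with the following properties.
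\begin{enumerate}
\item $W_Y^\infty$ is weakly contained in $Y$.
\item Let $Z=X\cap Y$ be the intersection of the two factors of $W$. For $f\in L^2(X)$, the sequence $f\circ\theta_n$ converges in norm if and only if $f\in L^2(Z)$.
\end{enumerate}
\end{lemma}

{\it Proof.} Along a subsequence, the isometries $f\mapsto f\circ\theta_n$ converge in the weak operator topology to some $P:L^2(X)\to L^2(Y)$. This operator is positive, unital, integral preserving and equivariant. So $Pf(y)=\int f\,d\lambda_y$ for a joining $W=(Y\times X,\int\delta_y\otimes\lambda_y\,d\nu(y))$. Since $\|f\circ\theta_n\|_2=\|f\|_2$, the convergence is in norm exactly when $\|Pf\|_2=\|f\|_2$. As $Pf=E_Yf$ in $W$, this proves (2).

For (1), put $\Theta=(\mathrm{id},\theta_{n_1},\dots,\theta_{n_k}):Y\to Y\times X^k$, and let $R=B\times A_1\times\dots\times A_k$ be a rectangle. Taking the weak limits one at a time gives
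$$\lim_{n_1}\cdots\lim_{n_k}\nu(\Theta^{-1}R)=\int_B\prod_{i=1}^kP1_{A_i}\,d\nu,$$
which is the measure of $R$ in $W_Y^\infty$. Also $\nu(\gamma\Theta^{-1}R\,\triangle\,\Theta^{-1}\gamma R)\to0$ as $\min_in_i\to\infty$. Pulling back by $\Theta$, with $1\ll n_1\ll\dots\ll n_k$, thus verifies the definition of weak containment for finite unions of rectangles. These are dense in the measure algebra of $W_Y^\infty$. \hfill$\blacksquare$

The next lemma is the key to Theorem \ref{main}.

\begin{lemma}\label{clt}
Let $W\to Y$ be an extension such that $W_Y^\infty$ is strongly ergodic. For each $n$, let $(K_{n,y})_{y\in Y}$ be a measurable field of separable real Hilbert spaces on which $\Gamma$ acts by isometries $\gamma:K_{n,y}\to K_{n,\gamma y}$. Let $\xi_n(w)\in K_{n,y}$, for $w$ above $y$, be measurable with $\|\xi_n(w)\|\leq1$, and assume that $\int_W\|\xi_n(\gamma w)-\gamma\xi_n(w)\|^2\to0$ for all $\gamma$.

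Then $\int_{W\times_YW}\|\xi_n(w)-\xi_n(w')\|^2\to0$.
\end{lemma}

{\it Proof.} Let $(\lambda_y)$ be the disintegration over $Y$ and put $\zeta_n=\xi_n-E_Y\xi_n$. The integral in the conclusion equals $2\|\zeta_n\|_2^2$, and $\|\gamma\zeta_n-\zeta_n\|_2\to0$ for the natural action on sections.

Define $A_{n,y}:K_{n,y}\to L^2(\lambda_y)$ by $(A_{n,y}v)(w)=\langle\zeta_n(w),v\rangle$. Its Hilbert-Schmidt norm is at most $1$, and $A_{n,y}^*1=0$. The integral kernels of the operators $(A_{n,y}A_{n,y}^*)^{1/2}$ form a real function $k_n$ on $W\times_YW$ with
$$E_Yk_n=0,\qquad E_Y(k_n^2)\leq1,\qquad\|k_n\|_2=\|\zeta_n\|_2.$$
For $A,B$ of Hilbert-Schmidt norm at most $1$, the Powers-St{\o}rmer inequality gives
$$\|(AA^*)^{1/2}-(BB^*)^{1/2}\|_{\rm HS}^2\leq\|AA^*-BB^*\|_1\leq2\|A-B\|_{\rm HS}.$$
Integrating over $Y$, we get $\|\gamma k_n-k_n\|_2^2\leq2\|\gamma\zeta_n-\zeta_n\|_2\to0$.

Truncate $k_n$ at a high level and subtract the conditional expectation on $Y$. This gives a bounded $h_n$ with $\|h_n-k_n\|_2\leq1/n$, $E_Yh_n=0$ and $E_Y(h_n^2)\leq1$. Take an integer $N>\|h_n\|_\infty^4$ and define on $W_Y^\infty$
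$$F_n=\frac1{\sqrt N}\sum_{i=1}^Nh_n(w_{2i-1},w_{2i}).$$
Given $y$, the summands are independent and centered. Therefore $\int F_n=0$, $\|F_n\|_2=\|h_n\|_2$, $\|\gamma F_n-F_n\|_2=\|\gamma h_n-h_n\|_2\to0$, and $\int F_n^4\leq3+\|h_n\|_\infty^4/N\leq4$. By \eqref{L4}, $\|h_n\|_2\to0$, and so $\|\zeta_n\|_2\to0$. \hfill$\blacksquare$

\begin{lemma}\label{climb}
In Lemma \ref{joining}, assume that $Y$ is strongly ergodic. Let $X_0\subseteq X_1$ be factors of $X$ such that $X_1\to X_0$ is weakly compact. If $X_0\subseteq Z$, then $X_1\subseteq Z$.
\end{lemma}

{\it Proof.} By Lemma \ref{joining}(1), $W_Y^\infty$ is strongly ergodic. Let $(\mu_{x_0})$ be the disintegration of $X_1$ over $X_0$. Since $X_0\subseteq Y$, the image of $w\in W$ in $X_0$ is a function $x_0(y)$ of its image $y$ in $Y$. Let $x_1(w)$ be its image in $X_1$. With $p_n$ as in (a)--(c), put
$$\xi_n(w)=p_n(x_1(w),\cdot\,)^{1/2}\in L^2(X_1,\mu_{x_0(y)}).$$
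These are unit vectors by (a). They satisfy the assumption of Lemma \ref{clt} by (b) and the inequality $|\sqrt a-\sqrt b|^2\leq|a-b|$.

Let $f\in L^\infty(X_1)$ be real and set $f_n(w)=\langle f\xi_n(w),\xi_n(w)\rangle$. By (c), $f_n\to f$ in $L^1(W)$. On the other hand, on $W\times_YW$ we have
$$|f_n(w)-f_n(w')|\leq2\|f\|_\infty\|\xi_n(w)-\xi_n(w')\|,$$
which tends to $0$ in $L^2$ by Lemma \ref{clt}. So $f(w)=f(w')$ almost everywhere on $W\times_YW$. This means that $f$ is $Y$-measurable. \hfill$\blacksquare$

{\it Proof of Theorem \ref{main}.} Choose asymptotically equivariant maps $\theta_n:Y\to X$. Lemma \ref{climb}, with $X_0$ a point and $X_1=X$, gives $Z=X$. Hence $X$ is a factor of $Y$. The last assertion follows from \cite[Propositions 3.2 and 3.4]{OP10}. \hfill$\blacksquare$

We turn to actions with spectral gap.

\begin{definition}
Fix a symmetric probability measure $m$ on $\Gamma$ whose support generates $\Gamma$, with $m(e)\geq1/2$. In any unitary representation, $M=\sum_\gamma m(\gamma)\gamma$ is a positive operator. Let $r(X)$ be the norm of $M$ on $L^2_0(X)$.

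For a factor $Z$ of $X$, put $H(X|Z)=L^2(X)\ominus L^2(Z)$. Given closed $L^\infty(Z)$-submodules $H,H'$ of $L^2(X)$, let $H\otimes_ZH'\subseteq L^2(X\times_ZX)$ be their fiberwise tensor product. Let $r(X|Z)$ be the norm of $M$ on $H(X|Z)\otimes_ZH(X|Z)$.

For a real $f\in L^\infty(X)$ and a bounded function $c:\Gamma\to[0,\infty)$, put
$$c_f^Z(\gamma)=\|E_Z(f\cdot\gamma f)\|_2^2,\qquad\gr(c)=\limsup_n\Big(\sum_\gamma m^{*n}(\gamma)c(\gamma)\Big)^{1/n}.$$
A {\it generating family} for $X\to Z$ is a set of real bounded functions that generates $H(X|Z)$ as a closed $L^\infty(Z)$-module.
\end{definition}

An action has spectral gap if and only if $r(X)<1$. If $X$ is weakly contained in $Y$, then $r(X)\leq r(Y)$, as one sees by approximating $\langle Mf,f\rangle$ for simple $f$. Note that $\gr(c+c')=\max(\gr(c),\gr(c'))$, and that $c_f^Z\leq c_f^Q$ when $Z\subseteq Q$. By the spectral theorem, the norm of $M$ on an invariant subspace is the supremum of $\lim_n\langle M^nv,v\rangle^{1/n}$ over any set of vectors $v$ with dense span in that subspace.

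\begin{lemma}\label{radius}
Let $Z$ be a factor of $X$.
\begin{enumerate}
\item $r(X|Z)=\sup_{f\in\mathcal F}\gr(c_f^Z)$ for every generating family $\mathcal F$.
\item If $Z\subseteq Q\subseteq X$, then $r(X|Z)\leq\max(r(X|Q),r(Q|Z))$.
\item $r(X|Z)\leq r(X\times_ZX)\leq\max(r(Z),r(X|Z)^{1/2})$.
\item $r(X\times\Omega\,|\,Z\times\Omega)=r(X|Z)$ for every action $\Omega$. If $V$ is the relatively independent joining of extensions $V_j\to Z$, $j\in\mathbb N$, then $r(V|Z)=\sup_jr(V_j|Z)$.
\item If $X,Q_1,Q_2,\dots$ are factors of $Y$ and $Z=X\cap\bigcap_iQ_i$, then $r(X|Z)\leq\sup_ir(Y|Q_i)$.
\end{enumerate}
\end{lemma}

{\it Proof.} Write $H=H(X|Z)$. For real bounded $f,g$ and $a\in L^\infty(Z)$ we have $\langle\gamma(f\otimes f),f\otimes f\rangle=c_f^Z(\gamma)$ and
\begin{equation}\label{coef}
|\langle\gamma(af\otimes g),af\otimes g\rangle|\leq\tfrac12\|a\|_\infty^2\big(c_f^Z(\gamma)+c_g^Z(\gamma)\big).
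\end{equation}
The vectors $af\otimes g$ with $f,g\in\mathcal F$ have dense span in $H\otimes_ZH$. This proves (1). For (2), apply (1) to the real bounded functions in $H(X|Q)\cup H(Q|Z)$.

For (3), note that $L^2_0(X\times_ZX)\cong L^2_0(Z)\oplus H\oplus H\oplus(H\otimes_ZH)$. Since $|\langle\gamma f,f\rangle|\leq c_f^Z(\gamma)^{1/2}$, Jensen's inequality bounds the norm of $M$ on $H$ by $r(X|Z)^{1/2}$.

The first part of (4) is immediate from (1). For the second, choose generating families $\mathcal F_j$ for $V_j\to Z$. The products $f=\prod_{j\in J}f_j$, with $J$ finite and non-empty and $f_j\in\mathcal F_j$, form a generating family for $V\to Z$. By relative independence,
\begin{equation}\label{prod}
c_f^Z\leq C\,c_{f_j}^Z\qquad(j\in J)
\end{equation}
for a constant $C$ depending on $f$. Now use (1).

For (5), put $H_i=H(Y|Q_i)$ and define $D:H\to\bigoplus_iH_i$ by $Df=(2^{-i}(f-E_{Q_i}f))_i$. This operator is bounded, injective, equivariant and $L^\infty(Z)$-linear. It is therefore given by a bounded field of operators $(D_z)_{z\in Z}$, almost all of which are injective. The field $(D_z\otimes D_z)$ is a bounded injective intertwiner from $H\otimes_ZH$ to $\bigoplus_{i,j}H_i\otimes_ZH_j$. By polar decomposition, the first representation embeds into the second. For real bounded $f\in H_i$ we have $\gr(c_f^Z)\leq\gr(c_f^{Q_i})\leq r(Y|Q_i)$. So by \eqref{coef} the norm of $M$ on each $H_i\otimes_ZH_j$ is at most $\sup_ir(Y|Q_i)$. \hfill$\blacksquare$

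For $0<t<1$, let $Z_t(X)$ be the intersection of all factors $Z$ of $X$ with $r(X|Z)\leq t$. By separability it is the intersection of countably many of them. Parts (5) and (2) of Lemma \ref{radius} then give
\begin{gather}
r(X|Z_t(X))\leq t,\qquad Z_t(Z_t(X))=Z_t(X),\label{Z1}\\
Z_t(X)\subseteq Q\quad\text{whenever $X,Q$ are factors of $Y$ and $r(Y|Q)\leq t$.}\label{Z2}
\end{gather}

\begin{lemma}\label{core}
Let $r(Y)\leq t$ and let $\theta_n:Y\to X$ be asymptotically equivariant. Along a subsequence, $f\circ\theta_n$ converges in norm for all $f\in L^2(Z_t(X))$. Moreover, $Z_t(X)$ is a factor of $Y$, and $X\times_{Z_t(X)}X$ has spectral gap.
\end{lemma}

{\it Proof.} Let $W$ be as in Lemma \ref{joining}. The action $W\times_YW$ is a factor of $W_Y^\infty$, and so is weakly contained in $Y$. Hence $r(W|Y)\leq r(W\times_YW)\leq r(Y)\leq t$. By \eqref{Z2}, $Z_t(X)\subseteq X\cap Y$ in $W$, which gives the first two claims. The third follows from $r(Z_t(X))\leq r(Y)<1$, \eqref{Z1} and Lemma \ref{radius}(3). \hfill$\blacksquare$

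{\it Proof of Theorem \ref{common}.} Choose $t\in(r(Y),1)$ and take $Z=Z_t(X)$ in Lemma \ref{core}. \hfill$\blacksquare$

{\it Proof of Theorem \ref{converge}.} (1) Assume $(*)$, let $Y$ be strongly ergodic, and apply Lemma \ref{joining} to $(\theta_n)$. The measure $\int\lambda_y^{\otimes\mathbb N}d\nu(y)$ on $X^{\mathbb N}$ is permutation invariant, and it is strongly ergodic as a factor of $W_Y^\infty$. So it is concentrated on the diagonal. Then almost every $\lambda_y$ is a point mass, $Z=X$, and the subsequence converges.

Conversely, let $Y=X^{\mathbb N}$ carry a strongly ergodic permutation invariant self-joining, and let $\theta_n$ be the coordinate maps. The distance $\|f\circ\theta_n-f\circ\theta_k\|_2$ is the same for all $n\neq k$. If a subsequence converges, this distance is $0$ for all $f$, so the joining is diagonal.

For weakly compact $X$ we saw that $Z=X$. For distal $X$, the same follows from Lemma \ref{climb} by transfinite induction along the distal tower. In both cases $(*)$ holds.

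(2) If $X$ is approximately distal, then $Z_t(X)=X$ in Lemma \ref{core}. If $X\times_ZX$ has spectral gap for a proper factor $Z$, then so does $X_Z^\infty$, by Lemma \ref{radius}(3),(4). Its coordinate maps have no convergent subsequence. \hfill$\blacksquare$

\begin{lemma}\label{coal}
Suppose that every sequence of factor maps $X\to X$ has a convergent subsequence. Then $X$ is coalescent and its automorphism group is compact. This applies if $X$ is strongly ergodic and satisfies $(*)$. It also applies if $X=Z_t(X')$ with $r(X')\leq t$.
\end{lemma}

{\it Proof.} Let $U$ be the isometry of $L^2(X)$ induced by a factor map $X\to X$. If $f$ is orthogonal to the range of $U$, then the vectors $U^nf$ are pairwise orthogonal and have the same norm. As they have a convergent subsequence, $f=0$. So $X$ is coalescent. A sequence of automorphisms has a subsequence converging to a factor map, which is then an automorphism; this proves compactness. The two cases listed follow from Theorem \ref{converge}(1), and from Lemma \ref{core} and \eqref{Z1}. \hfill$\blacksquare$

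{\it Proof of Corollary \ref{invariant}.} Let $X$ be strongly ergodic and let $X_*$ be generated by all its factors satisfying $(*)$. Countably many of them suffice. By Theorem \ref{converge}(1), a diagonal argument and Lemma \ref{joining}(2), $X_*$ satisfies $(*)$. Lemma \ref{coal} applies to it. If $Y$ is weakly equivalent to $X$, then $Y$ is strongly ergodic and $X_*$ is a factor of $Y$, hence of $Y_*$. Symmetrically, $Y_*$ is a factor of $X_*$, and by coalescence they are isomorphic. The last assertions follow because $X_*=X$ for weakly compact $X$, and because strong ergodicity and weak compactness are invariants of orbit equivalence. \hfill$\blacksquare$

We now prepare the proof of Theorem \ref{free}. Let $\Gamma$ be free on generators $s=s_1,s_2,\dots$ (at least two), and let $\rho<1$ be the norm of $M$ on $\ell^2(\Gamma)$. By Fell's absorption principle, $M$ has norm at most $\rho$ on $\pi\otimes\pi'$ whenever $\pi$ is weakly contained in the regular representation.

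The first perturbation cuts the action along a percolation. It multiplies matrix coefficients by a function of the type considered by U. Haagerup \cite{Ha79}, and so lowers the spectral radius strictly.

\begin{lemma}\label{cut}
Let $X\to Z$ be an extension with $r(X|Z)\leq t$, where $\rho<t<1$, and let $0<p<1$. There are an extension $V\to Z$ and a measure preserving map $\theta:V\to X$ such that
\begin{enumerate}
\item for each $i$, $\theta(s_iv)=s_i\theta(v)$ on a set of measure at least $p^i$;
\item $r(V|Z)<t$;
\item $V\to Z$ has a generating family of functions $f$ with $c_f^Z(s^n)\to0$ as $n\to\infty$.
\end{enumerate}
\end{lemma}

{\it Proof.} In the Cayley tree of $\Gamma$, keep each edge $\{g,gs_i\}$ independently with probability $p^i$. Let $\Pi$ be the resulting Bernoulli action on configurations $\omega$. Write $g\leftrightarrow h$ if $g$ and $h$ lie in the same cluster. This event has probability $p^{\ell(g^{-1}h)}$, where $\ell$ is the word length in which $s_i^{\pm1}$ has length $i$.

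Let $(\mu_z)$ be the disintegration of $X$ over $Z$. Let $V$ consist of the triples $(z,\omega,x)$, where $(z,\omega)\in Z\times\Pi$ and $x:\Gamma\to X$ is constant on the clusters of $\omega$. Given $(z,\omega)$, the values of $x$ on distinct clusters are independent with law $\mu_z$. The formula
$$\gamma(z,\omega,x)=\big(\gamma z,\ \gamma\omega,\ g\mapsto\gamma x(\gamma^{-1}g)\big)$$
defines a p.m.p.\ action. Put $\theta(z,\omega,x)=x(e)$. Then $\theta(\gamma v)=\gamma\theta(v)$ whenever $e\leftrightarrow\gamma^{-1}$, which gives (1).

Consider the functions
$$F=1_D(\omega)\prod_{j=1}^kf_j(x(g_j)),$$
where $k\geq1$, the $f_j\in H(X|Z)$ are real and bounded, and $D$ is the event that $g_1,\dots,g_k$ lie in distinct clusters. They form a generating family for $V\to Z\times\Pi$. Indeed, any product of functions of finitely many values $x(g)$ can be split according to the partition of these $g$ into clusters, and one then expands each factor as $E_Zf+(f-E_Zf)$.

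We have $\gamma F=1_{\gamma D}\prod_j(\gamma f_j)(x(\gamma g_j))$. So $E_{Z\times\Pi}(F\cdot\gamma F)$ vanishes unless $D\cap\gamma D$ occurs and $g_j\leftrightarrow\gamma g_{\sigma(j)}$ for all $j$ and some permutation $\sigma$. In that case it equals $\prod_jE_Z(f_j\cdot\gamma f_{\sigma(j)})$. Keeping only the factor $j=1$, and using the independence of $z$ and $\omega$, we obtain
\begin{equation}\label{decay}
c_F^{Z\times\Pi}(\gamma)\leq C\,p^{\ell(\gamma)}\varphi(\gamma),\qquad\varphi(\gamma)=\sum_{j=1}^k\|E_Z(f_1\cdot\gamma f_j)\|_2^2,
\end{equation}
with $C$ independent of $\gamma$. The $j$th term of $\varphi$ is $\langle\gamma(f_j\otimes f_j),f_1\otimes f_1\rangle$. Hence $\varphi$ is bounded and $\gr(\varphi)\leq t$.

Choose $q>1$ with $2\sum_ip^{2qi}<1$, so that $p^{q\ell}\in\ell^2(\Gamma)$. Since $\|m^{*n}\|_2\leq\rho^n$, we get $\gr(p^{q\ell})\leq\rho$. By H\"older's inequality and the boundedness of $\varphi$,
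$$\gr(c_F^{Z\times\Pi})\leq\rho^{1/q}\,t^{1-1/q}.$$
This bound is less than $t$ and does not depend on $F$. As $r(Z\times\Pi|Z)\leq\rho$, Lemma \ref{radius}(1),(2) gives (2).

For (3), take the real bounded functions in $L^2_0(\Pi)$, together with the products $uF$ with $u\in L^\infty(\Pi)$ real. The former are handled by the mixing of $\Pi$, and the latter by \eqref{decay}. \hfill$\blacksquare$

For the second perturbation, embed $\Gamma$ in the free group
$$\Lambda=\Big\langle\begin{pmatrix}1&2\\0&1\end{pmatrix},\begin{pmatrix}1&0\\2&1\end{pmatrix}\Big\rangle<SL_2(\mathbb Z)$$
so that $s$ is the first of these matrices. Let $\Gamma$ act on $\Omega=\mathbb T^2$, so that $s(a,b)=(a+2b,b)$. The stabilizers of the non-trivial characters of $\Omega$ are amenable. Hence $L^2_0(\Omega)$ is weakly contained in the regular representation.

\begin{lemma}\label{untwist}
Let $V\to Z$ be an extension of ergodic actions with $r(V|Z)<t$, where $\rho<t<1$, and let $\varepsilon>0$. Put $B=Z\times\Omega$. There is a p.m.p.\ action $V'$ on the space $V\times\Omega$, extending the diagonal action on $B$, such that
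\begin{enumerate}
\item each generator acts as in the diagonal action outside a set of measure at most $\varepsilon$;
\item $r(V'|B)\leq t$;
\item for the transformation $s$, the extension $V'\to B$ is isomorphic to a product $B\times I\to B$ in which $s$ acts trivially on $I$.
\end{enumerate}
\end{lemma}

{\it Proof.} By Rokhlin's skew product theorem \cite[Theorem 3.18]{Gl03}, $V\times\Omega=B\times I$, with the diagonal action given by a cocycle $w:\Gamma\times B\to\mathrm{Aut}(I)$. For $0<\delta\leq\min(\varepsilon,1)$, let $E=Z\times([0,\delta)\times\mathbb T)$. For almost every $y\in B$ there is a least $n(y)\geq0$ with $s^{-n(y)}y\in E$. Put $\phi(y)=w(s^{n(y)},s^{-n(y)}y)$. Since $\Gamma$ is free, there is a cocycle $w'$ with
$$w'(s,y)=\phi(sy)\phi(y)^{-1},\qquad w'(s_i,y)=w(s_i,y)\quad(i\geq2).$$
Let $V'$ be the corresponding skew product. Then (3) holds by construction. If $sy\notin E$, then $n(sy)=n(y)+1$ and so $w'(s,y)=w(s,y)$. This gives (1).

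It remains to choose $\delta$ so that (2) holds. Let $T$ and $T'$ be the operators $M$ defined by $w$ and $w'$ on $L^2(B;L^2_0(I)\otimes L^2_0(I))$. Then $\|T'\|=r(V'|B)$, and $\|T\|=r(V|Z)$ by Lemma \ref{radius}(4). Fix $n$ with $\|T\|^n+2\rho^n<t^n$, and let $S\subseteq\Gamma$ be finite. We have $w(\gamma,\gamma^{-1}y)=w'(\gamma,\gamma^{-1}y)$ for all $\gamma\in S$ when $y$ lies outside a union of $C_S$ translates of $E$, where $C_S$ depends only on $S$. This union has the form $Z\times A$, with $A\subseteq\Omega$ of measure at most $C_S\delta$.

For a unit vector $\xi$, put $g(y)=\|\xi(y)\|$. Then, pointwise on $B$,
$$\|(T'^n\xi-T^n\xi)(y)\|\leq2\cdot1_{Z\times A}(y)\,(M^ng)(y)+2\sum_{\gamma\notin S}m^{*n}(\gamma)(\gamma g)(y).$$
The function $M^nE_Zg$ depends only on $Z$, so $\|1_{Z\times A}M^nE_Zg\|_2\leq(C_S\delta)^{1/2}$. Also $g-E_Zg\in L^2(Z)\otimes L^2_0(\Omega)$, so $\|M^n(g-E_Zg)\|_2\leq\rho^n$. As $T'$ is self-adjoint, we conclude that
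$$\|T'\|^n\leq\|T\|^n+2\rho^n+2(C_S\delta)^{1/2}+2m^{*n}(\Gamma\setminus S).$$
This is less than $t^n$ if we take first $S$ large and then $\delta$ small. \hfill$\blacksquare$

{\it Proof of Theorem \ref{free}.} Theorem \ref{common} gives (2) $\Rightarrow$ (1). For the converse, suppose that $X\times_QX$ has spectral gap for a proper factor $Q$. Choose $t<1$ larger than $\rho$, $r(X)$ and $r(X|Q)$. Put $Z=Z_t(X)$ and $H=H(X|Z)$. Since $Z\subseteq Q$, we have $H\neq0$.

Let $V_j\to Z$ be given by Lemma \ref{cut} for a sequence $p_j\to1$. By Lemma \ref{radius}(3), $V_j$ has spectral gap and so is ergodic. Let $V_j'$ be obtained from it by Lemma \ref{untwist} with $\varepsilon=1/j$. Define $Y_1$ as the relatively independent joining of the $V_j$ over $Z$, and $Y_2$ as that of the $V_j'$ over $Z\times\Omega$.

By Lemma \ref{radius}, $r(Y_i|Z)\leq t$ and $Y_i$ has spectral gap, for $i=1,2$. Composing the projection to $V_j$ with the map $V_j\to X$ of Lemma \ref{cut} gives measure preserving maps $Y_i\to X$. They are asymptotically equivariant as $j\to\infty$, by part (1) of Lemmas \ref{cut} and \ref{untwist}. So both $Y_1$ and $Y_2$ weakly contain $\alpha$.

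Assume, towards a contradiction, that each $Y_i$ has a factor $X_i$ isomorphic to $X$. By \eqref{Z2}, $Z_t(X_i)\subseteq Z$. But $Z_t(X_i)$ is isomorphic to $Z$, which is coalescent by Lemma \ref{coal}. Therefore $Z_t(X_i)=Z$. It follows that $Z\subseteq X_i$, and that $H_i=H(X_i|Z)$ is isomorphic to $H$ as a representation of $\Gamma$.

By Lemma \ref{cut}(3) and \eqref{prod}, $Y_1\to Z$ has a generating family of functions $f$ with $c_f^Z(s^n)\to0$. For $h\in L^\infty(Z)$, it follows that $\langle s^n(hf),hf\rangle\to0$. These vectors thus have continuous spectral measures, and their span is dense in $H(Y_1|Z)$. So $s$ has no eigenvectors in $H_1$, and hence none in $H_2$.

By Lemma \ref{untwist}(3), we can write $Y_2=Z\times\mathbb T\times J$ with the product measure, in such a way that
$$s(z,a,u)=(sz,a+2b(u),u).$$
Here $J$ is the product of the second circle of $\Omega$, with coordinate $b$, and of the fibers $I$. A function $\psi\in L^\infty(J)$ is $s$-invariant, so its projection on $H_2$ is zero. Thus $E_{X_2}\psi=E_Z\psi=\int\psi$, which means that $X_2$ and $J$ are independent. The closed span of $L^\infty(J)H_2$ is therefore $L^2(J;H_2)$, and $s$ acts on it pointwise.

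For $k\in\mathbb Z$, let $\eta$ be the projection of $e^{2\pi ika}$ on this subspace. The projection commutes with $s$ and with $L^\infty(J)$, so $s\eta(u)=e^{-4\pi ikb(u)}\eta(u)$ for almost every $u$. As $H_2$ has no eigenvectors, $\eta=0$. Since $H_2$ is an $L^\infty(Z)$-module, it is then orthogonal to all the functions $h(z)e^{2\pi ika}\psi(u)$. Their span is dense in $L^2(Y_2)$, so $H_2=0$, contrary to $H\neq0$. \hfill$\blacksquare$

{\it Proof of Proposition \ref{examples}.} (1) Let $\Lambda\cong\mathbb F_2$ be the matrix group above, and let $K=\prod_nK_n$, where $K_n$ runs through the groups $SL_2(\mathbb Z/p\mathbb Z)$ for odd primes $p$. The image of $\Lambda$ in $K$ is dense, and $\Lambda\curvearrowright K$ has spectral gap by Selberg's theorem \cite{Se65}. Hence so does the diagonal action on $X=K\times[0,1]^\Lambda$.

Let $\mathcal R$ be the ergodic hyperfinite equivalence relation on $X$ generated by $\bigoplus_nK_n$, acting on the first factor, and by one generator of $\Lambda$, acting on the second. Its full group is weakly dense in $\mathrm{Aut}(X,\mu)$, and it has two topological generators $T_1,T_2$ \cite{LM14}. Together with $\Lambda$, they define an action of $\mathbb F_4$ with spectral gap and dense image in $\mathrm{Aut}(X,\mu)$. Each $T_i$ leaves the coordinate $x_n\in K_n$ unchanged with probability tending to $1$.

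Let $\kappa$ be a strongly ergodic permutation invariant self-joining of this action on $X^{\mathbb N}$. Its two-dimensional marginal is invariant under $\mathrm{Aut}(X,\mu)$, which acts irreducibly on $L^2_0(X)$. So this marginal is a convex combination of the diagonal joining and $\mu\otimes\mu$, and by ergodicity it is one of the two. In the second case $\kappa=\mu^{\otimes\mathbb N}$, by de Finetti's theorem. Apply Lemma \ref{clt} with $Y$ a point and $\xi_n(x)=\delta_{x_n}\in\ell^2(K_n)$, where $T_1,T_2$ act trivially on $K_n$. It shows that $x_n=x_n'$ with $\mu\otimes\mu$-probability tending to $1$, which is false. So $(*)$ holds, and the action is approximately distal by Theorem \ref{converge}.

If this action were weakly compact, its restriction to $\Lambda$ would be too, and would satisfy $(*)$. But $K\times([0,1]^\Lambda)^{\mathbb N}$ is a non-diagonal permutation invariant self-joining of the restriction, and it has spectral gap.

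(2) We use the Fourier-analytic form of the linearity test of \cite{BLR93}. Let $L=\bigoplus_{\mathbb Z}\mathbb Z/2\mathbb Z$. Let $R$ be the ring of endomorphisms of $L$ generated by the shift, its inverse, and the projection on one coordinate. As $R$ is finitely generated, $G=EL_3(R)$ has property (T) \cite{EJ10}. Since $R$ contains all finitely supported matrices, $G$ contains every elementary transvection of $V=L^3$ in the standard basis. So $G$ is transitive on the non-zero vectors of $V$ and on linearly independent pairs.

Let $\Gamma=V\rtimes G$. It acts on $V$ by affine maps, and hence by automorphisms on the compact group
$$X=\{\pm\chi:\chi\text{ a character of }V\}\subseteq\{\pm1\}^V,$$
which we endow with its Haar measure. The non-trivial characters of $X$ are $x\mapsto x(v)$ for $v\in V$, and $x\mapsto x(0)x(v)$ for $v\neq0$. All have infinite $\Gamma$-orbits, and only $x\mapsto x(0)$ has a finite $G$-orbit. So $X\times X$ is ergodic, and the $G$-invariant vectors in $L^2(X\times X)$ form a finite-dimensional space. By property (T), almost invariant unit vectors in $L^2_0(X\times X)$ would approach this space, and so accumulate at a $\Gamma$-invariant unit vector. Hence $X\times X$ has spectral gap.

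Let $\Gamma\curvearrowright(Y,\nu)$ be ergodic and weakly contain $X$. Fix linearly independent $v,w\in V$. On $X$, the $G$-invariant function $x\mapsto x(0)$ gives the values $0$ and $1$ to the two integrals below. Pull it back by an almost equivariant map, project it on the $G$-invariant functions, and take the sign. By property (T) we obtain a $G$-invariant $f:Y\to\{\pm1\}$ with
\begin{equation}\label{test}
\int f\cdot vf\,d\nu<\tfrac12,\qquad\int f\cdot vf\cdot wf\cdot(v+w)f\,d\nu>\tfrac12.
\end{equation}
By $G$-invariance, neither integral depends on the independent pair $(v,w)$.

For each $V$-ergodic component $\eta$ of $\nu$, let $\sigma_\eta$ be the spectral measure of $f\in L^2(\eta)$, and put $N(\eta)=\sum_\chi\sigma_\eta(\{\chi\})^2$. Average the second integral in \eqref{test} first over $w$ and then over $v$, along finite subspaces exhausting $V$. The mean ergodic theorem and Wiener's lemma show that it equals $\int N(\eta)$. The function $N$ is $\Gamma$-invariant, hence constant and greater than $1/2$. So there is a unique character $\chi_\eta$ with $\sigma_\eta(\{\chi_\eta\})>1/2$. The event that $\chi_\eta$ is trivial is $\Gamma$-invariant. It is null, because averaging over $v$ shows that the first integral in \eqref{test} equals $\int\sigma_\eta(\{1\})$.

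The projection of $f$ on the $\chi_\eta$-eigenspace of $L^2(\eta)$ is real and has constant non-zero modulus. Its signs define a measurable function $h:Y\to\{\pm1\}$ with $h(vy)=\chi_\eta(v)h(y)$ on each component $\eta$. By the uniqueness of $\chi_\eta$, the function $h$ is $G$-invariant. Thus $y\mapsto(v\mapsto h(vy))$ is an equivariant map $Y\to X$.

The non-trivial Fourier coefficients of the image of $\nu$ are $\int vh\,d\nu$ for $v\in V$, and $\int h\cdot vh\,d\nu$ for $v\neq0$. Each of these two families is constant in $v$. The averages of $vh$ over $v$ tend to $0$, as $\chi_\eta$ is almost surely non-trivial, so both families vanish. Hence the image of $\nu$ is the Haar measure, and $X$ is a factor of $Y$. \hfill$\blacksquare$

\end{document}
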